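\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\sgn}{sgn}

\title[Odd classes in the Farrell--Tate $K$-theory of $\Out(F_n)$]{Odd classes in the Farrell--Tate $K$-theory of $\Out(F_n)$\\ in all ranks and at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

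\begin{abstract}
We determine all pairs $(p,n)$ for which the odd $p$-adic Farrell--Tate $K$-theory of $\Out(F_n)$ vanishes. Extending work of Andrew and Patchkoria, we compute the even and odd groups for every prime $p$ and every $n\leq p+3$, and for odd $p$ we give a formula valid up to $n=2p$. It follows that $K^1(B\Out(F_n))\otimes_\Z\Q$ is non-zero exactly when $n\geq5$, and that it is $\Q_2^4$ for $n=5$. The non-vanishing is proved by hand, using a new family of classes in the homology of centralisers. For fixed $p$, both Farrell--Tate $K$-groups have dimension $n^ne^{O(n)}$.
\end{abstract}

\maketitle

\section{Introduction}

The rational homology of $\Out(F_n)$ is known for $n\leq8$, largely through machine calculations \cite{HV,Gerlits,Ohashi,Bartholdi,GVW}. Its first odd dimensional class is Bartholdi's class in $H_{11}(\Out(F_7);\Q)$. The Euler characteristic asymptotics of Borinsky and Vogtmann \cite{BV} show that odd classes are plentiful for large $n$, but do not exhibit any.

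The topological $K$-theory of $B\Out(F_n)$ also sees the centralisers of elements of prime power order. This is a theorem of L\"uck \cite[Theorem 0.1]{Luck}. Andrew and Patchkoria \cite[Proposition A]{AP} identified the contribution of a prime $p$ with the $p$-adic Farrell--Tate $K$-theory $\widehat{K_p}^*$.

\begin{thm}[L\"uck, Andrew--Patchkoria]\label{thm:chern}
Let $G$ be a group with a finite classifying space for proper actions, for instance $\Out(F_n)$. Then
\begin{align*}
K^m(BG)\otimes_\Z\Q&\cong\prod_{i\in\Z}H^{2i+m}(G;\Q)\times\prod_p\widehat{K_p}^m(BG),\\
\widehat{K_p}^m(BG)&\cong\prod_{[g]\in\con_p(G)}\prod_{i\in\Z}H^{2i+m}(C\langle g\rangle;\Q_p).
\end{align*}
Here $\con_p(G)$ is the set of conjugacy classes of non-trivial elements of $p$-power order, and $C\langle g\rangle$ is the centraliser of $g$.
\end{thm}

The vanishing of $\widehat{K_p}^1(BG)$ is equivalent to \emph{weak duality in $p$-adic $K$-theory} \cite[Proposition 4.4]{AP}; the underlying duality theory is developed further in \cite{HP}. For $n\geq2$ and $m=0,1$ we write
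\[\kappa_p^m(n)=\dim_{\Q_p}\widehat{K_p}^m(B\Out(F_n)).\]
The main theorem of \cite{AP} states that $\kappa_p^0(p+1)=4$ and $\kappa_p^1(p+1)=\frac1{24}(p-5)(p-7)$ for $p\geq5$. It gives odd $K$-theory classes without a computer in the ranks $n=p+1\geq12$. That paper also treats the other ranks $n\leq p+3$ for $p\geq5$, but at the primes $2$ and $3$ it only reaches $n=p$. Our first result decides weak duality in every rank and at every prime.

\begin{thmx}\label{thm:A}
Let $p$ be a prime and $n\geq2$. Then $\widehat{K_p}^1(B\Out(F_n))\neq0$ if and only if one of the following holds:
\begin{enumerate}[\rm(i)]
\item $n\geq p+4$;
\item $n=p+1$ and $p\geq11$;
\item $n=5$ and $p=2$.
\end{enumerate}
\end{thmx}

Case (ii) is due to Andrew and Patchkoria. Case (i) follows quickly from Gerlits' class in $H_7(\Aut(F_5);\Q)$, as they observed for $(p,n)=(7,11)$. The work lies in finding case (iii) and in showing that the list is complete. For this we remove all restrictions on the prime from their calculation.

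\begin{thmx}\label{thm:B}
For every prime $p$ and $2\leq n\leq p+3$, the pair $(\kappa_p^0(n),\kappa_p^1(n))$ is $(0,0)$ if $n<p-1$, and is otherwise given by the following table. The bold entries are new.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}\hline
n&p=2&p=3&p=5&p\geq7\\\hline
p-1&&(1,0)&(1,0)&(1,0)\\
p&(4,0)&(2,0)&(2,0)&(2,0)\\
p+1&\mathbf{(12,0)}&\mathbf{(5,0)}&(4,0)&(4,\frac1{24}(p-5)(p-7))\\
p+2&\mathbf{(21,0)}&\mathbf{(6,0)}&(3,0)&(3,0)\\
p+3&\mathbf{(59,4)}&\mathbf{(14,0)}&(7,0)&(6,0)\\\hline
\end{array}\]
\end{thmx}

For odd primes we can continue past the $p$-periodic range $n\leq2p-3$. Let $\Gamma_{a,d}=F_a^{d-1}\rtimes\Aut(F_a)$. For $j\geq-1$, let $b^0(j)$ and $b^1(j)$ be the dimensions of the even and odd parts of
\[\Big(H_*(\Gamma_{j,2};\Q)\oplus\bigoplus_{s+t=j+1}H_*(\Aut(F_s)\times\Aut(F_t);\Q)\Big)_{S_2}.\]
Here $S_2$ acts on the first summand as in Section~\ref{sec:prelim} and on the second by exchanging the factors, and the first summand is omitted for $j=-1$.

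\begin{thmx}\label{thm:C}
Let $p$ be odd and $p-1\leq n\leq2p$. Then $\kappa_p^m(n)=b^m(n-p)+\varepsilon^m$. The term $\varepsilon^1$ is $\frac1{24}(p-5)(p-7)$ if $n=p+1\geq6$, and is zero otherwise. The term $\varepsilon^0$ is the sum of those of the following numbers which apply:
\[\begin{array}{c|c|c|c|c}
n=p+1&n=2p-2&n=2p-1&n=2p&(p,n)=(3,6)\\\hline
1&1&(p+3)/2&p+3&2
\end{array}\]
\end{thmx}

The next result lowers the rank of the first odd class found by hand from $12$ to the optimal value $5$, and gives such classes in every larger rank.

\begin{thmx}\label{thm:D}
For $n\geq2$, the group $K^1(B\Out(F_n))\otimes_\Z\Q$ is non-zero if and only if $n\geq5$. We have
\[K^0(B\Out(F_5))\otimes_\Z\Q\cong\Q\oplus\Q_2^{59}\oplus\Q_3^6\oplus\Q_5^2,\qquad K^1(B\Out(F_5))\otimes_\Z\Q\cong\Q_2^4.\]
Moreover, for every prime $p$ and every $n\geq3p-1$,
\[\kappa_p^1(n)\geq\Big\lfloor\frac p2\Big\rfloor\Big\lfloor\frac{(n-3p+3)(n-3p+4)}6\Big\rfloor>0.\]
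\end{thmx}

The proof of this inequality uses no machine calculation. We do not determine $\kappa^m_p(n)$ for all $n$: the Farrell--Tate $K$-theory contains the whole rational cohomology of $\Aut(F_{n-p+1})$, which is known only for $n\leq p+6$ \cite{GVW}. Its order of growth, however, can be deduced from \cite{BV}.

\begin{thmx}\label{thm:E}
For a fixed prime $p$ and $m=0,1$, we have $\kappa_p^m(n)=n^ne^{O(n)}$ as $n\to\infty$.
\end{thmx}

In Section~\ref{sec:cent} we let each centraliser act on the outer space of a free product, due to Guirardel and Levitt \cite{GL}. For an element of prime order the homology of the quotient splits off from that of the centraliser. In Section~\ref{sec:quot} we apply a finite Fourier transform to this quotient. When the free product has a single infinite cyclic factor we obtain its entire homology (Proposition~\ref{prop:necklace} and Corollary~\ref{cor:Q1}), and this is the source of the new family of odd classes. Sections~\ref{sec:odd} and~\ref{sec:two} prove Theorems~\ref{thm:B} and~\ref{thm:C}, and Section~\ref{sec:final} proves the rest. The centralisers of rose and theta type elements were found by Chen \cite{Chen}, and the $p$-torsion in rank $2p-2$ was analysed by Glover and Henn \cite{GH}; their cases reappear below.

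\section{Preliminaries on the groups \texorpdfstring{$\Gamma_{a,d}$}{Gamma(a,d)}}\label{sec:prelim}

Homology has complex coefficients unless stated otherwise, and \emph{acyclic} means having the homology of a point. By transfer, a group with an acyclic subgroup of finite index is acyclic. For a finite set $B$, let $\std(B)$ be the kernel of the sum map $\CC^B\to\CC$, and let $\det B$ be the top exterior power of $\CC^B$. We write $\std_d$ and $\sgn$ for the resulting representations of $S_d$.

The group $\Gamma_{a,d}$ is the group of homotopy classes of self-equivalences of a graph of rank $a$ fixing $d\geq1$ leaves. Permuting the leaves gives an action of $S_d$ on its homology. We use the following known results.

\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}[\rm(1)]
\item The group $\Gamma_{0,d}$ is trivial. The group $H_t(\Gamma_{1,d})$ is $\bigwedge^t\std_d$ for even $t$ and zero for odd $t$.
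\item If $a\geq2$ and $a+d\leq5$, then $\Gamma_{a,d}$ is acyclic, except that $\Gamma_{4,1}$ and $\Gamma_{3,2}$ have reduced homology $\CC$ in degree $4$. The action of $S_2$ on $H_4(\Gamma_{3,2})$ is trivial.
\item $H_7(\Aut(F_5))\neq0$.
\item The map $H_*(\Aut(F_a))\to H_*(\Out(F_a))$ is surjective.
\item The group $\Out(F_5)$ is acyclic.
\end{enumerate}
\end{prop}

For (1), the case $a=2$ of (2), and Kawazumi's theorem (4), see \cite{CHKV}. The rest of (2) is in \cite{HV} and in \cite[Lemma 7.2 and its proof]{AP}, which builds on work of Chen and Satoh. For (3) and (5) see \cite{Gerlits,Ohashi}, or \cite[Table 1]{GVW}.

\section{Elements of \texorpdfstring{$p$}{p}-power order and their centralisers}\label{sec:cent}

\subsection{Conjugacy classes}
Let $q$ be a power of $p$. A \emph{$q$-pair} is a group $G$ with a homomorphism $\pi\colon G\to\Z/q$ whose kernel is free of finite rank. Note that $\pi$ is injective on finite subgroups. Isomorphisms of pairs must commute with $\pi$, and we put $\Out(G,\pi)=\Aut(G,\pi)/\Inn(G)$. If $\Phi\in\Out(F_n)$ has order $q$, then the preimage $G_\Phi$ of $\langle\Phi\rangle$ in $\Aut(F_n)$ is a $q$-pair, with $\pi$ sending lifts of $\Phi$ to $1$. The following is standard.

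\begin{lem}\label{lem:pairs}
For $n\geq2$, the assignment $\Phi\mapsto G_\Phi$ is a bijection from conjugacy classes of elements of order $q$ to isomorphism classes of $q$-pairs in which $\pi$ is onto, $\ker\pi$ has rank $n$, and $G$ has no non-trivial finite normal subgroup. Moreover $C\langle\Phi\rangle/\langle\Phi\rangle\cong\Out(G_\Phi,\pi)$.
\end{lem}

\begin{proof}
In a pair with kernel $F_n$, the centraliser of $F_n$ is the largest finite normal subgroup. It is trivial exactly when conjugation embeds $G$ in $\Aut(F_n)$. An isomorphism between two such embedded pairs is conjugation by its restriction to $F_n$. This gives the bijection, and identifies $\Aut(G_\Phi,\pi)$ with the preimage of $C\langle\Phi\rangle$ in $\Aut(F_n)$. Now divide by $G_\Phi$.
\end{proof}

From now on $q>1$. Call a $q$-pair $(H,\pi)$ a \emph{piece} if $H$ has a central subgroup $Z$ of order $p$. Then $Z$ is the only subgroup of order $p$, the quotient $\bar H=H/Z$ is a $(q/p)$-pair, and $H$ is the fibre product of $\bar H$ and $\Z/q$ over $\Z/(q/p)$. So pieces correspond bijectively to $(q/p)$-pairs, and
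\begin{equation}\label{eq:piece}
\Aut(H,\pi)\cong\Aut(\bar H,\bar\pi).
\end{equation}
The \emph{rank} of a piece is the rank $a$ of $\ker\pi$, and its \emph{weight} is
\[w(H)=q+(a-1)q/|\pi(H)|.\]
For $q=p$ the decomposition in the next lemma goes back to Dyer and Scott \cite{DS}.

\begin{lem}\label{lem:grushko}
If $\Phi\in\Out(F_n)$ has order $q$, then $G_\Phi=G_1*\dots*G_r*F_k$, where the $G_i$ are pieces, $r+k\geq2$, either $k\geq1$ or some $\pi(G_i)$ is $\Z/q$, and
\begin{equation}\label{eq:weights}
n+q-1=qk+\sum_iw(G_i).
\end{equation}
The number $k$ and the unordered list of pieces are conjugacy invariants, and all data satisfying these conditions occur. If $q=p$ or $q\leq9$, then they determine the conjugacy class of $\Phi$.
\end{lem}

\begin{proof}
By \cite{KPS}, the group $G_\Phi$ acts cocompactly on a tree with finite stabilisers, and these are cyclic $p$-groups. Collapse all edges with non-trivial stabiliser. Consider the preimage of a new vertex with non-trivial stabiliser. All its points have the same subgroup of order $p$ in their stabilisers. This subgroup is normal in the new vertex group, and is central there because $\pi$ is injective on it. We obtain a free product of pieces and a free group. It is the Grushko decomposition, since pieces have central torsion, and so $k$ and the pieces are invariants. Equation~\eqref{eq:weights} expresses $\chi(G_\Phi)=(1-n)/q$. The other conditions, and the existence statement, follow from Lemma~\ref{lem:pairs}.

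Let $D\leq\Z/q$ be generated by the $\pi(G_i)$. Multiplying the generators of $F_k$ by elements of the $G_i$ changes their images by arbitrary elements of $D$. So only the surjection $F_k\to(\Z/q)/D$ matters. It is unique up to $\Aut(F_k)$ if $k\neq1$, or if the target has order at most $4$. If $k=1$ then $r\geq1$, so the target has order at most $q/p$. This proves the last claim.
\end{proof}

Every weight is at least $q-q/p$, and a piece with $\pi$ onto has weight at least $q-1$. Hence \eqref{eq:weights} gives
\begin{equation}\label{eq:min}
n\geq q-q/p,\quad\text{with equality only for }G_\Phi=\Z/p*\Z/q.
\end{equation}

\subsection{The spine}
Let $G=G_1*\dots*G_r*F_k$ be as above, and let $A=\Out(G,\pi)$, so that $H_*(C\langle\Phi\rangle)=H_*(A)$. Let $L$ be the spine of the outer space of this free product. It is contractible, by \cite{CV} for $r=0$ and by \cite[Section 4]{GL} for $r\geq1$.

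The vertices of $L$ are minimal $G$-trees with trivial edge stabilisers whose non-trivial vertex stabilisers are the conjugates of the $G_i$. The quotient of such a tree $T$ is a connected graph $Y$ of rank $k$ with distinct \emph{special} vertices $v_1,\dots,v_r$. The remaining \emph{ordinary} vertices have valence at least three. A \emph{forest} in $Y$ will mean a set of edges containing no cycle and no path between two special vertices. The simplices of $L$ assemble into cubes $(T,\cF)$ of dimension $|\cF|$, one for each forest. The faces of a cube are obtained by deleting an edge from $\cF$ or by contracting it.

Let $d_i$ be the valence of $v_i$. By \cite[Section 5]{GL}, the stabiliser of $T$ in $\Out(G)$ is
\begin{equation}\label{eq:stab}
\Big(\prod_iG_i^{d_i-1}\rtimes\Aut(G_i)\Big)\rtimes\Aut(Y),
\end{equation}
where $\Aut(Y)$ may permute special vertices with isomorphic groups. The product is generated by the automorphisms of the vertex groups and the twists along half-edges at special vertices. Counting double cosets, as in \cite[Lemma 6.6]{AP}, shows that the $A$-orbits in the $\Out(G)$-orbit of $T$ correspond to the orbits of \eqref{eq:stab} on the $\Out(G)$-orbit of $\pi$.

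If $(k,r)=(0,2)$, then $L$ is a point. If $(k,r)=(1,1)$, then the only graph other than a loop has a unique collapse. Since $L$ is connected, in both cases $\Out(G)$ is the group \eqref{eq:stab} for the graph with one edge.

\subsection{Elements of order \texorpdfstring{$p$}{p}}
For $q=p$ the pieces are the groups $\Z/p\times F_a$, with $\pi$ the projection. So conjugacy classes of order $p$ correspond to \emph{types} $(k;a_1,\dots,a_r)$, with the $a_i\geq0$ unordered, $r+k\geq2$ and
\begin{equation}\label{eq:type}
n=pk+(p-1)(r-1)+\sum_ia_i.
\end{equation}
The types $(0;s,t)$ and $(1;a)$ are the theta and rose elements, and the type $(2;\,)$ with $r=0$ is the element of $\Out(F_{p+1})$ studied in \cite{AP}. Let $\Sigma\leq S_r$ be the stabiliser of $(a_1,\dots,a_r)$, and let $Y^\circ$ be the complement of the special vertices in $Y$.

We apply the double coset description. Using $\Aut(G_i)$, any homomorphism in the orbit of $\pi$ can be made the projection on each $G_i$. It is then determined by a class in $H^1(Y;\Z/p)$. The part of the product in \eqref{eq:stab} respecting this normalisation is $\prod_i((\Z/p)^{d_i-1}\times\Gamma_{a_i,d_i})$. The groups $\Gamma_{a_i,d_i}$ fix the class, and the finite factors translate it by the kernel of the surjection onto $H^1(Y^\circ;\Z/p)$. Hence the $A$-orbits of cubes are the isomorphism classes of triples $(Y,h,\cF)$ with $h\in H^1(Y^\circ;\Z/p)$. Here $h\neq0$ is required if $r=0$, and isomorphisms may permute the special vertices through $\Sigma$. The equivariant homology spectral sequence \cite[VII.7]{Brown} becomes
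\begin{equation}\label{eq:ss}
E^1_{s,t}=\bigoplus_{\substack{[Y,h,\cF]\\|\cF|=s}}\Big(H_t\big(\textstyle\prod_i\Gamma_{a_i,d_i}\big)\otimes\det\cF\Big)_{\Aut(Y,h,\cF)}\ \Longrightarrow\ H_{s+t}(C\langle\Phi\rangle),
\end{equation}
with automorphisms acting by permuting the special vertices and their half-edges.

Let $Q_{k,r}$ be the space built from the cubes $(Y,h,\cF)$ when isomorphisms must fix each $v_i$. It depends only on $p$, $k$ and $r$, and $L/A=Q_{k,r}/\Sigma$.

\begin{prop}\label{prop:split}
The edge map $H_*(C\langle\Phi\rangle)\to E^2_{*,0}=H_*(Q_{k,r})_\Sigma$ is surjective.
\end{prop}

\begin{proof}
Let $N$ be the normal closure of the $F_{a_i}$, and let $G_0=G/N=(\Z/p)^{*r}*F_k$, which is also a subgroup of $G$. Let $A_0\leq\Out(G_0,\pi)$ consist of the elements permuting the finite factors through $\Sigma$. The group $\Aut(G,\pi)$ preserves $N$, so there is a map $A\to A_0$.

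This map has a section. Let $c_i$ be the generator of the $i$-th finite factor with $\pi(c_i)=1$. An automorphism representing an element of $A_0$ sends $c_i$ to $g_ic_{\sigma(i)}g_i^{-1}$ with $\sigma\in\Sigma$. Extend it to $G_i$ by the identification $G_i=G_{\sigma(i)}$ followed by conjugation by $g_i$. The element $g_i\in G_0$ is unique up to a power of $c_{\sigma(i)}$, which is central in $G_{\sigma(i)}$. So the extension is well defined, respects composition, and takes inner automorphisms to inner automorphisms.

The equivariant map $T\mapsto T/N$ to the spine $L_0$ of $G_0$ preserves $(Y,h)$, so it identifies $L/A$ with $L_0/A_0$. As $A_0$ acts with finite stabilisers, $H_*(L_0/A_0)=H_*(A_0)$. Thus the edge map is the split surjection $H_*(A)\to H_*(A_0)$.
\end{proof}

\begin{prop}\label{prop:upper}
Suppose that $\ell=2k+r-1+\sum_ia_i\leq5$. Then $H_*(C\langle\Phi\rangle)\cong H_*(Q_{k,r})_\Sigma$, except that there is one further class in degree $4$ for the types $(0;4,0)$, $(0;3,0,0)$ and $(1;3)$, and one further class in degree $3$ for the type $(1;1,0,0)$.
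\end{prop}

\begin{proof}
We compute the rows $t>0$ of \eqref{eq:ss}. Summing over the vertices of $Y$ gives
\begin{equation}\label{eq:val}
\sum_v(\operatorname{valence}(v)-2)=2k-2.
\end{equation}
So $d_i\leq2k+r-1$ and $a_i+d_i\leq\ell$. By Proposition~\ref{prop:known}, a non-zero term needs a special vertex $v$ with $(a,d)$ equal to $(4,1)$, $(3,2)$, $(1,4)$ or $(1,3)$.

In the first three cases $a+d=\ell$. Then $Y$ consists of loops at $v$ and edges from $v$ to special leaves of rank zero, so $h=0$ and $\cF=\emptyset$. The cases $(4,1)$ and $(3,2)$ give $E^1_{0,4}=\CC$ for the three types listed. In the case $(1,4)$, the automorphism group contains two disjoint transpositions of the half-edges at $v$. The term vanishes because $\bigwedge^2\std_4$ has no $S_2\times S_2$-invariants.

Now let $(a,d)=(1,3)$. There is only one such vertex, since by \eqref{eq:val} two would force $\ell\geq7$. As $H_2(\Gamma_{1,3})=\sgn$, the term vanishes if $v$ carries a loop, or two edges to leaves of rank zero, or two parallel edges outside $\cF$. If $k=0$, then two of the three branches at $v$ are leaves of rank zero. If $k=2$, then $r=1$, and $Y$ has a loop at $v$ or is a theta graph with $|\cF|\leq1$. If $k=1$, then $r\leq3$. By \eqref{eq:val}, the only graph not yet excluded is a bigon joining $v$ to an ordinary vertex, with one leaf attached at each end. The type is then $(1;1,0,0)$, and $\cF$ must consist of one edge of the bigon. This gives $E^1_{1,2}=\CC$.

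So at most one entry above the bottom row is non-zero. It survives, by Proposition~\ref{prop:split}.
\end{proof}

\section{The homology of the spaces \texorpdfstring{$Q_{k,r}$}{Q(k,r)}}\label{sec:quot}

\subsection{A Fourier transform}
Let $M$ be the space built from the cubes $(Y,\cF)$, with no class $h$. Let $M'$ be built from the cubes $(Y,z,\cF)$ with $0\neq z\in H_1(Y;\Z/p)$. For $I\subseteq\{1,\dots,r\}$, let $M'_I$ be the subcomplex on which every $v_i$ with $i\in I$ lies in the support $|z|$. Put $\partial M'=\bigcup_iM'_{\{i\}}$.

\begin{lem}\label{lem:fourier}
For $r\geq1$ there is an $S_r$-equivariant isomorphism
\[H_*(Q_{k,r})\cong H_*(M)\oplus H_*(M',\partial M').\]
For $r=0$ we have $H_*(Q_{k,0})\cong H_*(M')$.
\end{lem}

\begin{proof}
The vector space with basis $H^1(Y^\circ;\Z/p)$ has a second natural basis
\[u_z=\frac1{|H^1(Y^\circ;\Z/p)|}\sum_he^{2\pi ih(z)/p}\,[h],\qquad z\in H_1(Y^\circ;\Z/p).\]
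A collapse $Y\to Y_1$ identifies $H_1(Y_1^\circ;\Z/p)$ with a subgroup of $H_1(Y^\circ;\Z/p)$, and replaces $h$ by its restriction. So it sends $u_z$ to $u_z$ if $z$ still avoids the special vertices, and to zero otherwise. The terms with $z=0$ therefore form $C_*(M)$, and the others form $C_*(M',\partial M')$. For $r=0$, allowing $h=0$ adds one copy of $C_*(M)$ to $C_*(Q_{k,0})$, and we cancel its homology.
\end{proof}

By the Mayer--Vietoris resolution, $H_*(M',\partial M')$ is the homology of the total complex
\begin{equation}\label{eq:total}
\bigoplus_IC_{*-|I|}(M'_I)\otimes\det I.
\end{equation}
The space $M'_I$ has the same homology as the category of its pairs $(Y,z)$ and collapses, because automorphism groups are finite. We replace this category by a smaller one. An \emph{$I$-core} is a connected graph of rank $k$ without leaves, together with a cycle $z\ne0$ and vertices $x_1,\dots,x_r$, all other vertices having valence at least three. The $x_i$ may coincide, except that those with $i\in I$ must be distinct and lie in $|z|$.

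\begin{lem}\label{lem:core}
Pruning all hanging trees is a homotopy equivalence from the category for $M'_I$ to the category of $I$-cores and collapses. It is compatible with $S_r$ and with change of $I$. The same holds with $z$ omitted and $I=\emptyset$, or, when $k=1$, with $z$ replaced by an orientation of the cycle. In particular $Q_{0,r}$ is acyclic, and $H_*(M)=H_*(\Gamma_{k,r})$ for $r\geq 1$.
\end{lem}

\begin{proof}
Write $P$ for pruning. Let $S$ attach a new leaf $v_i$ at $x_i$ for each $i\notin I$, so that $PS$ is the identity. Form $Y^+$ from $Y$ by moving each $v_i$ with $i\notin I$ to the end of a new edge, unless it is already a leaf. There are natural collapses $Y\leftarrow Y^+\to SP(Y)$, so $SP$ is homotopic to the identity.

For $k=0$ and $r\geq3$ this argument applies with a point as the only core, and $Q_{0,2}$ is a point. For $k\geq1$, with $z$ omitted, $S$ identifies cores with graphs with $r$ labelled leaves and collapses of internal forests. These compute $H_*(\Gamma_{k,r})$ \cite[Theorem 11.1]{CKV}.
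\end{proof}

\subsection{The case \texorpdfstring{$k=1$}{k=1}}
Define $\widetilde M$, $\widetilde M_I$ and $\partial\widetilde M$ like $M'$, $M'_I$ and $\partial M'$, with an orientation of the cycle in place of $z$. Let $\iota$ be the involution reversing the orientation. A \emph{necklace} $\beta$ is a partition of $\{1,\dots,r\}$ with a cyclic order on its set of blocks. We write $|\beta|$ for the number of blocks, and set
\[V_r=\sgn\otimes\bigoplus_\beta\bigotimes_{B\in\beta}\std(B).\]
Let $\iota$ act on $V_r$ by reversing $\beta$ and multiplying by $(-1)^{r-|\beta|}$.

\begin{prop}\label{prop:necklace}
As representations of $S_r\times\langle\iota\rangle$, we have $H_t(\widetilde M)=\bigwedge^t\std_r$, with $\iota$ acting by $(-1)^t$, and $H_*(\widetilde M,\partial\widetilde M)=V_r$, concentrated in degree $r$.
\end{prop}

\begin{proof}
An oriented $\emptyset$-core is the same as a necklace. Necklaces index the open cells into which the diagonals $x_i=x_j$ cut the torus $(S^1)^r/S^1$, and collapses correspond to faces. So the classifying space of the category of oriented cores is this torus, with $\iota$ acting by inversion. This proves the first claim.

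Pass to the dual cell structure. The cell dual to $\beta$ has dimension $r-|\beta|$, and its complexified tangent space is $\bigoplus_B\std(B)$. Its orientation line is therefore $\sgn\otimes\det\beta$, and inversion contributes the sign $(-1)^{r-|\beta|}$. The $I$-cores give the union of the dual cells of those $\beta$ in which each block meets $I$ at most once.

Use these cellular chains in the analogue of \eqref{eq:total}, and filter by $|\beta|$. The remaining differential deletes elements of $I$. For fixed $\beta$ it is the differential of $\bigotimes_B(\CC^B\to\CC)$, whose homology is $\det\beta\otimes\bigotimes_B\std(B)$, placed at $|I|=|\beta|$. The total degree is $r$ for every $\beta$, so the spectral sequence degenerates. The two factors $\det\beta$ cancel, leaving $V_r$.
\end{proof}

A non-zero cycle is an orientation together with a non-zero element of $\Z/p$, up to changing both signs. So Lemma~\ref{lem:fourier} gives the following.

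\begin{cor}\label{cor:Q1}
The homology of $Q_{1,r}$ is the sum of the $\bigwedge^{2j}\std_r$, in degrees $2j$, and one more summand in degree $r$. This summand is $V_r^{\oplus(p-1)/2}$ for odd $p$, and the space of $\iota$-invariants of $V_r$ for $p=2$.
\end{cor}

Only necklaces without singleton blocks contribute to $V_r$. We record the first cases.
\begin{itemize}
\item $V_1=0$.
\item $V_2$ is the trivial representation of $S_2$, and $\iota=-1$.
\item $V_3\cong\std_3$, and $\iota=1$.
\item $V_4$ is the sum of $\sgn\otimes\std_4$, on which $\iota=-1$, and the permutation representation on the three pairings of $\{1,2,3,4\}$, on which $\iota=1$.
\end{itemize}

\subsection{Three cases with \texorpdfstring{$k\geq2$}{k at least 2}}
For fixed $Y$, consider the complex spanned by the oriented forests, with the differential $\partial$ that deletes edges. Forests are the independent sets of a matroid. So the homology $W(Y)$ of this complex lies in the top degree \cite{Bjorner}, and vanishes if some edge belongs to every maximal forest.

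Filtering by the number of edges, each of our cubical chain complexes is thus quasi-isomorphic to a \emph{small complex} $\bigoplus_{[Y,z]}W(Y)_{\Aut(Y,z)}$, whose differential contracts edges. We write $[e_0\cdots e_j]=\partial(e_0\wedge\dots\wedge e_j)$. For example, let $\Delta$ be a triangle with two doubled sides $e_1,e_2$ and $f_1,f_2$, and third side $g$. Then $W(\Delta)$ has dimension $8-5+1=4$, with basis $[e_if_jg]$.

\begin{prop}\label{prop:Q21}
The reduced homology of $Q_{2,1}$ lies in degree $2$ and has dimension $\lfloor(p-1)/2\rfloor$.
\end{prop}

\begin{proof}
The space $M$ is acyclic, so we use the small complex of $(M',\partial M')$. Here $Y$ has no separating edge and $z$ avoids $v_1$. So $v_1$ subdivides an edge of a rose or a theta graph into edges $e,e'$. For the rose, $W$ is spanned by $[ee']$, which is negated by flipping that petal.

For the theta graph, with other edges $f_1,f_2$, the space $W$ has basis $[ee'f_1]$, $[ee'f_2]$. If $p$ is odd, there are $(p-1)/2$ orbits of cycles $z$. Each has stabiliser generated by $(e\,e')(f_1\,f_2)$ and contributes one dimension. If $p=2$, then $(e\,e')$ also fixes $z$, and it acts by $-1$.
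\end{proof}

\begin{prop}\label{prop:Q30}
For $p=2$ the space $Q_{3,0}$ is acyclic.
\end{prop}

\begin{proof}
We use the small complex of $M'$. There are eight graphs of rank three without separating edges. Three of them are a bigon with a loop at each vertex, a theta graph with a loop at the midpoint of an edge, and a square with two opposite sides doubled. Each of these has a separating pair of edges $e,e'$, and an automorphism exchanging them and preserving all other edges. This automorphism fixes $z$. Every maximal forest contains $e$ or $e'$, so an element of $W$ has the form $e\wedge\alpha+e'\wedge\alpha'+e\wedge e'\wedge\gamma$, and $\partial$-closedness forces $\alpha'=-\alpha$. Hence the automorphism acts by $-1$, and these graphs contribute nothing. The other five contribute as follows.

\emph{Degree $0$.} The rose has three orbits of cycles.

\emph{Degree $1$.} The graph with four parallel edges has $W=\std_4$ and contributes one dimension, with $z$ a bigon. The theta graph with a loop at a vertex has $W=\std_3$ and contributes two, with $z$ a bigon with or without the loop.

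\emph{Degree $2$.} The symmetry $e_i\leftrightarrow f_i$ of $\Delta$ sends $[e_if_jg]$ to $-[e_jf_ig]$. So the cycles $e_1+e_2$ and $e_1+f_1+g$ contribute one dimension each, and the sum of the two bigons contributes none.

\emph{Degree $3$.} Here $Y$ is the complete graph on $\{1,2,3,4\}$. If $z$ is a square, every spanning tree has a symmetry that fixes $z$ and permutes its edges oddly. If $z$ is the triangle $123$, the only trees without such a symmetry are, up to $S_3$, the paths $T_1=41\wedge12\wedge23$ and $T_2=14\wedge42\wedge23$. In the coinvariants, $\partial T_1=\partial T_2=41\wedge12-41\wedge23\neq0$. So we get one dimension, spanned by $T_1-T_2$.

The small complex is therefore $\CC\to\CC^2\to\CC^3\to\CC^3$. The last map has rank two, since $M'$ is connected. The middle map is non-zero: contracting $g$ in $[e_1f_1g]$, with $z=e_1+e_2$, gives the generator on four parallel edges. The first map is non-zero as well. Contracting $12$ in $T_1$ gives $\Delta$ with $z$ a bigon and a forest not containing $g$. This term is non-zero, and no other contraction of $T_1$ or $T_2$ has this form. So the homology is $\CC$, in degree zero.
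\end{proof}

\begin{prop}\label{prop:Q22}
For $p=2$ the reduced homology of $Q_{2,2}/S_2$ is $\CC$, in degree $3$.
\end{prop}

\begin{proof}
The space $M$ is acyclic. Taking $S_2$-coinvariants in \eqref{eq:total}, it suffices to show that
\begin{enumerate}[(a)]
\item $M'_\emptyset/S_2$ has reduced homology $\CC$, in degree $3$;
\item $M'_{\{1\}}$ is acyclic;
\item $(H_*(M'_{\{1,2\}})\otimes\sgn)_{S_2}=0$.
\end{enumerate}

For (a) and (b), pass to cores and forget $x_1,x_2$. Over a pair $(Y,z)$ without labelled points, the positions of $x_1,x_2$ index the cells of $X(Y)=Y\times Y$, respectively $X(Y)=|z|\times Y$, subdivided along the diagonal. So by \cite{Thomason} we are computing the homotopy colimit of $X$ over the pairs $(Y,z)$. A dumbbell has a unique collapse, so dumbbells can be omitted. There remain the theta graph $\Theta$, with edges $e_1,e_2,e_3$ and $z=e_1+e_2$, and the two roses $\Theta/e_1$ and $\Theta/e_3$. The collapse of $e_3$ is preserved by all of $\Aut(\Theta,z)$. The stabiliser of the collapse of $e_1$ is generated by the involution $\eta$ that reverses every edge. We obtain a Mayer--Vietoris sequence built from the maps
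\[H_j(X(\Theta))_\eta\longrightarrow H_j(X(\Theta/e_1))_{\Aut(\Theta/e_1,z)}\oplus H_j(X(\Theta/e_3))_{\Aut(\Theta/e_3,z)}.\]
All terms with $j=1$ vanish, because $\eta$ acts by $-1$ on $H_1(Y)$.

In case (a), $H_2(Y\times Y)_{S_2}=\bigwedge^2H_1(Y)$. This survives on the left and is killed on the right by flipping a petal, which proves (a). In case (b), $H_2(X(Y))=H_1(|z|)\otimes H_1(Y)$. Each term on the right is $\CC$, detected by the bilinear form for which the petals are orthonormal. The map sends $(e_1-e_2)\otimes\sum y_ie_i$, where $\sum y_i=0$, to $(-y_2,y_1-y_2)$. It is an isomorphism, which proves (b).

For (c) we use the small complex twisted by $\sgn$. Its non-zero terms are listed below. Both special vertices lie in $|z|$, and they are bivalent unless said to be at a vertex. In the two starred rows there are two choices of $z$, each contributing one dimension; elsewhere $z$ is unique up to symmetry.
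\begin{center}
\begin{tabular}{|c|l|l|c|}\hline
Degree&Graph&Special vertices&Dimension\\\hline
0&rose$^*$&at the vertex and on a petal&2\\\hline
1&rose$^*$&on the same petal&2\\
1&rose&on different petals&1\\
1&theta&at a vertex and on an edge&2\\
1&dumbbell&at a vertex and on the opposite loop&1\\\hline
2&theta&on the same edge&2\\
2&theta&on different edges&1\\
2&dumbbell&on different loops&1\\\hline
\end{tabular}
\end{center}
When both special vertices lie on the same petal or edge, call its two outer segments $e,e'$. The generators in the second row are then $[ee']$, and those in the sixth are $[ee'f_1]$ and $[ee'f_2]$. Rows three to five have $W=\std_4$, $\std_3$ and $\std_3$. In the last two rows, identifying the special vertices gives $\Delta$, and the generators are $[e_1f_2g]$ and $[e_1f_1g]$ respectively.

Each generator in the second row maps to $\pm2$ times the corresponding generator in the first. So the differential onto degree $0$ is surjective. Contracting $f_j$ maps the sixth row isomorphically onto the second. Contracting $g$ maps the seventh row onto the third, which the sixth does not meet. Contracting $e_1$ and $f_1$ in the eighth row gives two equal non-zero terms in the fifth, which no other row meets. So the differential from degree $2$ is injective. Since $4-6+2=0$, the complex is exact.
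\end{proof}

\section{The Farrell--Tate \texorpdfstring{$K$}{K}-theory for odd \texorpdfstring{$p$}{p} and \texorpdfstring{$n\leq2p$}{n at most 2p}}\label{sec:odd}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We apply Theorem~\ref{thm:chern}. For the types $(0;s,t)$ and $(1;a)$, the group $A$ is the stabiliser of a graph with one edge. Its homology is $H_*(\Aut(F_s)\times\Aut(F_t))_\Sigma$ or $H_*(\Gamma_{a,2})_{S_2}$, in agreement with \cite{Chen}. Together these types contribute $b^m(n-p)$. By \eqref{eq:type} the remaining types are the following, and Proposition~\ref{prop:upper} applies to all of them with no further classes.
\begin{itemize}
\item The type $(2;\,)$ occurs for $n=p+1$. By \cite[Corollary 6.8]{AP}, its centraliser is acyclic for $p=2,3$. For $p\geq5$ its reduced homology lies in degree one and has dimension $\frac1{24}(p-5)(p-7)$.
\item There are $1$, $1$ and $2$ types $(0;a_1,a_2,a_3)$ for $n=2p-2$, $2p-1$ and $2p$ respectively. Their centralisers are acyclic by Lemma~\ref{lem:core}.
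\item The type $(1;0,0)$ occurs for $n=2p-1$, and the types $(1;1,0)$ and $(2;0)$ occur for $n=2p$. By Corollary~\ref{cor:Q1} and Proposition~\ref{prop:Q21}, each has reduced homology of dimension $(p-1)/2$, in degree two.
\item The type $(0;0,0,0,0)$ occurs for $(p,n)=(3,6)$, and has acyclic centraliser.
\end{itemize}
By \eqref{eq:min}, an element of higher $p$-power order occurs only for $(p,n)=(3,6)$. There is one such class, with $G_\Phi=\Z/3*\Z/9$, and its centraliser is finite. Adding these contributions gives $\varepsilon^0$ and $\varepsilon^1$.
\end{proof}

For $j=-1,0,1,2,3$, Proposition~\ref{prop:known} gives $b^0(j)=1,2,3,3,6$ and $b^1(j)=0$. Since $p+3\leq2p$, this proves Theorem~\ref{thm:B} for odd $p$.

\section{Low dimensional calculations at the prime \texorpdfstring{$2$}{2}}\label{sec:two}

Let $p=2$ and $2\leq n\leq5$. By \eqref{eq:min} we need only consider elements of order $2$, $4$ and $8$.

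\subsection{Elements of order \texorpdfstring{$2$}{2}}

\begin{prop}\label{prop:inv}
For $n=2,3,4,5$ there are $3,7,10,18$ conjugacy classes of involutions in $\Out(F_n)$. Their centralisers are acyclic, with six exceptions for $n=5$. The types $(0;4,0)$, $(0;3,0,0)$, $(1;3)$ and $(1;0,0,0,0)$ have reduced homology $\CC$ in degree $4$. The types $(1;1,0,0)$ and $(2;0,0)$ have reduced homology $\CC^2$ and $\CC$ respectively, in degree $3$.
\end{prop}

\begin{proof}
By \eqref{eq:type}, the numbers $a_i+1$ form a partition of $n+1-2k$, and only $(k,r)=(0,1)$ is excluded. This gives the count. Since $\ell=n$, Proposition~\ref{prop:upper} applies, and it remains to find $H_*(Q_{k,r})_\Sigma$.

For $k=0$ there is no reduced homology. For $k=1$ we have $r\leq4$, and Corollary~\ref{cor:Q1} shows that $Q_{1,1}$ and $Q_{1,2}$ are acyclic. It also gives $H_2(Q_{1,3})=\sgn$ and $H_3(Q_{1,3})=\std_3$. These contribute nothing for $(1;0,0,0)$, where $\Sigma=S_3$, and one class in degree three for $(1;1,0,0)$, where $\Sigma=S_2$. For $r=4$ we have $\Sigma=S_4$, and only the permutation representation in $V_4$ contributes. For $k\geq2$ use \cite[Corollary 6.8]{AP} and Propositions~\ref{prop:Q21}, \ref{prop:Q30} and~\ref{prop:Q22}.
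\end{proof}

\subsection{Elements of order \texorpdfstring{$4$}{4} and \texorpdfstring{$8$}{8}}
For $q=4$, the pieces with $|\pi(H)|=2$ are $P_a=\Z/2\times F_a$, of weight $2a+2$. We write $R_a$ for any piece of rank $a$ with $\pi$ onto; it has weight $a+3$. There is one $R_0$. There are three $R_1$, with $\bar H$ equal to $\Z\times\Z/2$, $\Z$ or $D_\infty$. For $a\geq2$, the pair $\bar H$ is either $F_a\times\Z/2$ or $G_\Psi$ for an involution $\Psi\in\Out(F_a)$. So there are four $R_2$ and eight $R_3$.

By Lemma~\ref{lem:grushko}, the classes of order $4$ are as follows. The number of classes is shown in brackets when it exceeds one.
\begin{center}\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|}\hline
$n$&$G_\Phi$&Total\\\hline
2&$P_0*R_0$&1\\\hline
3&$P_0*R_1$ (3),\quad$R_0*R_0$,\quad$P_0*\Z$&5\\\hline
4&$P_0*R_2$ (4),\quad$P_1*R_0$,\quad$R_0*R_1$ (3),\quad$P_0*P_0*R_0$,\quad$R_0*\Z$&10\\\hline
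5&$P_0*R_3$ (8),\quad$P_1*R_1$ (3),\quad$R_0*R_2$ (4),\quad$R_1*R_1$ (6),&31\\
&$P_0*P_0*R_1$ (3),\quad$P_0*R_0*R_0$,&\\
&$P_1*\Z$,\quad$R_1*\Z$ (3),\quad$P_0*P_0*\Z$,\quad$F_2$&\\\hline
\end{tabular}
\end{center}

For $q=8$ the weights are $4a+4$, $2a+6$ and $a+7$. There is one class for $n=4$, namely $\Z/2*\Z/8$. For $n=5$ we have $\Z/2*\Z$ and the groups $\Z/2*H$, where $\bar H$ is an extension of $\Z/4$ by $\Z$. There are three such pairs with trivial action, indexed by $H^2(\Z/4;\Z)/\pm1$, and one with non-trivial action. This makes five classes.

\begin{lem}\label{lem:aut}
For every piece $H$ in these lists the group $\Aut(H,\pi)$ is acyclic, with one exception. For the piece $R_3$ given by the involution of type $(1;0,0)$, its reduced homology is $\CC$, in degree $3$.
\end{lem}

\begin{proof}
We use \eqref{eq:piece}. In rank at most one, the group is finite if $\bar H$ is abelian and is $D_\infty$ otherwise. In rank $a=2,3$ it is either the acyclic group $\Aut(F_a)$, or the preimage in $\Aut(F_a)$ of $C\langle\Psi\rangle$ for an involution $\Psi$. Since $C\langle\Psi\rangle$ is acyclic, the Lyndon--Hochschild--Serre spectral sequence identifies the reduced homology of this preimage with
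\[H_{*-1}(C\langle\Psi\rangle;H_1(F_a))=H_{*-1}(A;H_1(G_\Psi)),\qquad A=\Out(G_\Psi,\pi).\]
For $a=2$ this vanishes, because $-1\in\GL_2(\Z)$ is central. For $a=3$, let $\Psi$ have type $(k;a_1,\dots,a_r)$, and consider the exact sequence of $A$-modules
\[0\to\bigoplus_iH_1(F_{a_i})\to H_1(G_\Psi)\to H_1(F_k)\to0.\]

We run the spectral sequence for the action on $L$ with coefficients in each end. For the submodule it involves $H_*(\Gamma_{a_i,d_i};H_1(F_{a_i}))$ with $a_i+d_i\leq3$. This is the kernel of the split surjection $H_{*+1}(\Gamma_{a_i,d_i+1})\to H_{*+1}(\Gamma_{a_i,d_i})$. By Proposition~\ref{prop:known} it vanishes unless $(a_i,d_i)=(1,2)$, when it is the sign representation of $S_2$. In that case $v_i$ carries a loop or two leaves of rank zero, so the coinvariants vanish. Thus the submodule has no homology.

For the quotient, if $k=2$ then $r=0$, and the central element $-1\in A$ again kills the homology. If $k=1$, the groups $\Gamma_{a_i,d_i}$ are acyclic and the coefficients record the orientation of the cycle. Lemma~\ref{lem:fourier} holds with these coefficients, by the same proof. So we obtain the $(-1)$-eigenspace of $\iota$ on $(H_*(\widetilde M)\oplus H_*(\widetilde M,\partial\widetilde M))_\Sigma$. By Proposition~\ref{prop:necklace}, this is zero for the type $(1;1)$, and is $V_2$ in degree two for the type $(1;0,0)$.
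\end{proof}

\begin{prop}\label{prop:four}
For $n\leq5$, the centralisers of elements of order $4$ and $8$ are acyclic, with two exceptions for $n=5$. One class of the form $P_0*R_3$ has reduced homology $\CC$ in degree $3$, and the class $P_0*P_0*\Z$ has reduced homology $\CC$ in degree $2$.
\end{prop}

\begin{proof}
\emph{The case $k=0$, $r=2$.} The group $A$ contains $\Aut(G_1,\pi)\times\Aut(G_2,\pi)$ with index at most two, and equals it if the pieces are not isomorphic. Apply Lemma~\ref{lem:aut}.

\emph{The case $k=0$, $r=3$.} Here $\pi$ is determined by its restrictions to the pieces. So $L/A$ is a quotient of $Q_{0,3}$ by a subgroup of $S_3$, and is acyclic. Each stabiliser is finite, or contains $\Aut(R_1,\pi)$ or $R_1\rtimes\Aut(R_1,\pi)$ with finite index. The last group is acyclic too. Indeed, either $R_1$ is itself acyclic, or $\bar R_1$ is abelian and its inversion gives an element of $\Aut(R_1,\pi)$ acting by $-1$ on $H_1(R_1)$. Hence $A$ is acyclic.

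\emph{The case $k=1$, $r=1$.} Write $G=H*\langle t\rangle$. If $H$ is finite, so is $A$. Otherwise $q=4$, and $A$ contains $\langle x\rangle\rtimes\Aut(H,\pi)$ with finite index, where $x$ generates $\ker\pi|_H$. If $\bar H$ is abelian, this subgroup is acyclic as before. If $\bar H=D_\infty$, we may take $\pi(t)=0$. The twists $t\mapsto x^itx^{-j}$ form a normal subgroup $\Z^2$ of finite index in $A$. An automorphism of $(H,\pi)$ inverting $x$ acts on it by $-1$, and $t\mapsto t^{-1}$ exchanges the coordinates. These kill $H_1(\Z^2)$ and $H_2(\Z^2)$ respectively.

\emph{The case $P_0*P_0*\Z$.} The stabilisers are finite. The value of $\pi$ on the oriented cycle of $Y$ is $1$ or $3$, and twists identify the two values exactly when the cycle contains a special vertex. So $L/A$ is obtained by gluing two copies of $\widetilde M$ along $\partial\widetilde M$ and dividing by $S_2\times\langle\iota\rangle$, with $\iota$ exchanging the copies. By Proposition~\ref{prop:necklace}, its reduced homology is $V_2$, in degree two.

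\emph{The case $F_2$.} Recall that $\GL_2(\Z)=D_4*_{D_2}D_6$, where $D_j$ has order $2j$. On the twelve surjections $F_2\to\Z/4$, the groups $D_4$, $D_6$ and $D_2$ have $3$, $2$ and $4$ orbits. So $A$ acts on a tree with finite stabilisers, and the quotient has five vertices and four edges. Hence $A$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} for $p=2$]
For $n=2,3,4,5$, the number of non-trivial classes of $2$-power order is
\[3+1=4,\qquad7+5=12,\qquad10+10+1=21,\qquad18+31+5=54.\]
By Propositions~\ref{prop:inv} and~\ref{prop:four}, all centralisers are acyclic for $n\leq4$. For $n=5$ their reduced homology has total even dimension $4+1=5$ and total odd dimension $2+1+1=4$. Now apply Theorem~\ref{thm:chern}.
\end{proof}

\section{Odd classes in the \texorpdfstring{$K$}{K}-theory of \texorpdfstring{$\Out(F_n)$}{Out(Fn)} in all ranks}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
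For $n\leq p+3$ the statement can be read from Theorem~\ref{thm:B}. For $n\geq p+4$ there is an element of type $(0;5,n-p-4)$. Its centraliser has homology $H_*(\Aut(F_5)\times\Aut(F_{n-p-4}))_\Sigma$, which is non-zero in degree seven by Proposition~\ref{prop:known}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $N=n-3p+2\geq1$, and consider the types $(1;a_1,a_2,a_3)$ with $a_1+a_2+a_3=N$. By Proposition~\ref{prop:split} and Corollary~\ref{cor:Q1}, the group $H_3(C\langle\Phi\rangle)$ surjects onto $\lfloor p/2\rfloor$ copies of $(\std_3)_\Sigma$. This space has dimension $2$, $1$ or $0$ according as the triple has $6$, $3$ or $1$ orderings. There are $\binom{N+2}2$ ordered triples, and at most one is constant. So these dimensions add up to $\lfloor\frac13\binom{N+2}2\rfloor$, which proves the inequality.

Taking $p=2$ shows that $K^1(B\Out(F_n))\otimes_\Z\Q\neq0$ for $n\geq5$. For $n\leq5$ the rational cohomology of $\Out(F_n)$ is even, and for $n=5$ it is that of a point, by Proposition~\ref{prop:known}. The remaining claims follow from Theorems~\ref{thm:chern} and~\ref{thm:B}.
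\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Borinsky and Vogtmann \cite{BV} proved that the alternating sum of the Betti numbers of $\Out(F_s)$ is asymptotic to $-e^{-1/4}(s/e)^s/(s\log s)^2$. By Proposition~\ref{prop:known}(4), the odd homology of $\Aut(F_s)$ therefore has dimension at least $s^se^{-O(s)}$. The type $(0;n-p+1,0)$ gives the lower bound for $\kappa_p^1(n)$. The type $(0;n-p-4,5)$ gives it for $\kappa_p^0(n)$, on multiplying by a non-zero class in $H_7(\Aut(F_5))$.

For the upper bound, $C\langle\Phi\rangle$ acts with finite stabilisers on the fixed set of $\Phi$ in the spine of Culler--Vogtmann space, and this set is contractible \cite{KV}. So $\kappa_p^0(n)+\kappa_p^1(n)$ is at most the number of isomorphism classes of triples consisting of a graph $X$ of rank $n$ with all valences at least three, an automorphism of $p$-power order, and an invariant forest.

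The graph $X$ is a tree with at most $2n$ vertices together with a multiset of $n$ further edges. So there are at most $4^{2n}\binom{4n^2+n}n=n^ne^{O(n)}$ graphs. Each has at most $2^{3n}$ forests. Up to conjugacy, the automorphism lies in a fixed Sylow $p$-subgroup of $\Aut(X)\leq S_{6n}$, and this subgroup has order at most $2^{6n}$. The product of these bounds is $n^ne^{O(n)}$.
\end{proof}

\end{document}
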